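\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bfDelta}{\boldsymbol{\Delta}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Th}{Th}

\setenumerate[1]{label={(\arabic*)}}

\begin{document}

\title{Infinitary Logic Has No Expressive Efficiency at Any Level of the Wadge Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is known that infinite conjunctions and disjunctions cannot lower the number of quantifier alternations needed to express a first-order formula. We prove the same for the much finer measures of complexity given by the Wadge hierarchy. It follows that the Wadge degree of the set of models of a first-order sentence is always witnessed by a finitary normal form. We also determine exactly which Wadge degrees are the degrees of first-order theories. This answers a question of Andrews, Gonzalez, Lempp, Rossegger, and Zhu for theories which are not required to be complete.
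\end{abstract}

\section{Introduction}

We study how much simpler a first-order property can become when it is defined in the infinitary logic $\mc{L}_{\infty,\omega}$. If we only count alternations of quantifiers, it cannot become simpler at all. Harrison-Trainor and Kretschmer \cite{HTK} proved that a finitary formula which is equivalent, over a finitary theory, to an infinitary $\exists_n$ formula is equivalent to a finitary $\exists_n$ formula. As pointed out in \cite{AGLRZ}, this phenomenon was first found by Keisler \cite{Keisler}. Wadge \cite[I.F.3 and I.F.4]{Wadge} used Keisler's result to show that if $\varphi$ is $\exists_n$ and not $\forall_n$, then its set $\Mod(\varphi)$ of countable models is $\bfSigma^0_n$-complete. Andrews, Gonzalez, Lempp, Rossegger, and Zhu \cite{AGLRZ} then treated theories, showing that $\Mod(T)$ is $\bfPi^0_n$ if and only if $T$ is $\forall_n$-axiomatizable.

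These results do not see between consecutive levels of the quantifier hierarchy. Suppose, for example, that a finitary formula $\varphi$ is equivalent to $\psi_1\wedge\neg\psi_2$, where $\psi_1$ and $\psi_2$ are infinitary $\exists_n$ formulas. The theorem of \cite{HTK} tells us that $\varphi$ has a finitary $\exists_{n+1}$ form and a finitary $\forall_{n+1}$ form. It does not tell us that $\psi_1$ and $\psi_2$ can be chosen to be finitary.

To measure complexity more finely, we record the \emph{shape} of a definition by cases. The \emph{trees} are generated as follows: $0$ and $1$ are trees, and if $s$ is a tree and $(t_i)_{i\in I}$ is a countable, possibly empty, family of trees, then $[s;(t_i)_{i\in I}]$ is a tree. A \emph{forest} is a non-empty countable family of trees, and a \emph{shape} is a tree or a forest. A definition of shape $0$ answers ``false'', and one of shape $1$ answers ``true''. A definition of shape $[s;(t_i)_{i\in I}]$ at level $n$ tests some $\exists_n$ formulas $\psi_i$. Where $\psi_i$ holds, it continues with a definition of shape $t_i$ at level $n$. Where no $\psi_i$ holds, it continues with a definition of shape $s$ at level $n+1$. For a forest $(t_i)_{i\in I}$ one does the same, but some $\psi_i$ must always hold. Cases may overlap, provided that each gives the right answer, and we start at level $1$. (Section \ref{sec:shapes} has the formal definition.) Our main result is that every shape transfers to finitary logic.

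\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $T$ be a finitary theory, $\varphi$ a finitary formula, and $F$ a shape. If $\varphi$ has a definition of shape $F$ by formulas of $\mc{L}_{\infty,\omega}$ in the models of $T$, then it has a definition of shape $F$ by finitely many finitary formulas in the models of $T$.
\end{restatable}

\noindent The theorem of \cite{HTK} is the case of the trees $[0;1]$ and $[1;0]$ at level $n$, and the example above is the case of $[0;[1;0]]$ at level $n$. One might hope for the same statement with an arbitrary Boolean combination in place of a shape. We show in Theorem \ref{thm:counterexample} that this is false.

Nevertheless, shapes capture every topological measure of complexity which is relevant to first-order logic. Using $\bfSigma^0_n$ sets in place of $\exists_n$ formulas, each shape $F$ gives a class $\Gamma(F)$ of Borel sets. By work of Kihara and Montalb\'an \cite{KM} and Selivanov \cite{Sel22}, these are exactly the Wadge classes of $\bfDelta^0_\omega$ sets. Call a shape \emph{finite} if every family used in building it is finite.

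\begin{restatable}{theorem}{sentencetheorem}\label{thm:sentences}
Let $\varphi$ be a finitary sentence and $T$ a finitary theory, in a countable signature.
\begin{enumerate}
\item For any shape $F$, the Borel set $\Mod(\varphi)$ has shape $F$ on $\Mod(T)$ if and only if $\varphi$ has a definition of shape $F$ by finitely many finitary sentences in the infinite models of $T$.
\item The Wadge class of $\Mod(\varphi)$ is $\Gamma(F)$ for some finite shape $F$, and every finite shape arises in this way from some sentence.
\end{enumerate}
\end{restatable}

Thus every first-order sentence has a finitary normal form which exhibits its exact Wadge degree. The finite shapes give the levels of Selivanov's fine hierarchy, which has length $\varepsilon_0$ \cite{Sel95,Sel12}. So the Wadge hierarchy of first-order sentences is the fine hierarchy.

The proofs combine three ideas. Saturated models, used as in \cite{Keisler}, replace infinitary formulas by upward closed sets of complete theories. A compactness argument then replaces these by clopen sets. This step is close to Addison's method of alternating chains \cite{Addison} and to Selivanov's method of alternating trees \cite{Sel91,Sel12}, which gives a model-theoretic description of the fine hierarchy of finitary formulas. Finally, Vaught transforms take us from Borel sets to infinitary sentences, following the argument used in \cite{Sel22} for continuous open surjections.

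Theories behave differently from sentences. It was asked in \cite{AGLRZ} which $\bfDelta^0_n$ Wadge degrees are the degree of $\Mod(T)$ for a (complete) first-order theory $T$. We give the full list for arbitrary theories. The non-self-dual Borel Wadge classes come in dual pairs, and these pairs are well-ordered. We call the position of a pair its \emph{rank}.

\begin{restatable}{theorem}{theorytheorem}\label{thm:theories}
The Wadge classes of the sets $\Mod(T)$, for $T$ a finitary theory in a countable signature, are exactly $\bfPi^0_\omega$ and the following classes. Take a pair of non-self-dual Wadge classes of $\bfDelta^0_\omega$ sets, and write its rank as $\lambda+k$, where $k<\omega$ and $\lambda$ is zero or a limit.
\begin{enumerate}
\item If $\lambda$ is zero or has uncountable cofinality, then both classes occur, and so does their join.
\item If $\lambda$ has cofinality $\omega$, then exactly one of the two classes occurs, and their join does not.
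\end{enumerate}
\end{restatable}

The proof identifies the class which occurs in (2). For example, the difference class $D_\omega(\bfSigma^0_1)$ does not occur but its dual does, while for $n\geq 2$ both $D_\omega(\bfSigma^0_n)$ and its dual occur. The theories we construct are incomplete, and we do not settle which degrees belong to complete theories.

\section{Preliminaries}

\subsection{\texorpdfstring{$\exists_n$ and $\forall_n$ Formulas}{Counting Quantifiers}}

We count quantifiers as in \cite{HTK}. The $\exists_0$ and $\forall_0$ formulas of $\mc{L}_{\infty,\omega}$ are the quantifier-free ones. The $\exists_{n+1}$ formulas are obtained from the $\forall_n$ formulas by arbitrary conjunctions, arbitrary disjunctions, and existential quantifiers. The $\forall_{n+1}$ formulas are defined dually. Formulas have finitely many free variables, and we identify a negation with the result of pushing it inside. In particular, the usual $\Sigma_n$ formulas of $\mc{L}_{\omega_1,\omega}$ are $\exists_n$.

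\subsection{Wadge Classes}

All Polish spaces below are zero-dimensional, and $\bfPi^0_0$ means clopen. We use two standard facts \cite[\S 22]{Kechris}. Countably many $\bfSigma^0_n$ sets can be shrunk to pairwise disjoint $\bfSigma^0_n$ sets with the same union (\emph{reduction}). Also, every $\bfSigma^0_n$ set is a countable disjoint union of $\bfPi^0_{n-1}$ sets.

The \emph{Wadge class} of a set $A$ is the class $\Gamma$ of its continuous preimages, and we say that $A$ is $\Gamma$-\emph{complete}. Every non-empty zero-dimensional Polish space is a retract of $\omega^\omega$, so it suffices to test completeness on subsets of $\omega^\omega$. The \emph{dual} class $\check\Gamma$ consists of the complements of the sets in $\Gamma$.

By theorems of Wadge and Martin \cite[\S 21.E]{Kechris}, Borel Wadge classes are well-founded under inclusion, and any two satisfy $\Gamma\subseteq\Gamma'$ or $\check\Gamma'\subseteq\Gamma$. So the pairs $\{\Gamma,\check\Gamma\}$ with $\Gamma\neq\check\Gamma$ are well-ordered, and each member of a pair contains both members of every earlier pair. The pair of rank $0$ consists of $\{\emptyset\}$ and its dual. The \emph{join} of a pair is the least Wadge class containing both members.

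\subsection{The Space of Countable Structures}

For a countable signature $\tau$, let $\Mod_\tau$ be the Polish space of $\tau$-structures with domain $\omega$. We allow $0$-ary relation symbols; our constructions need them only for self-dual classes. A set is \emph{invariant} if it is closed under isomorphism. The \emph{Vaught transform} of a Borel set $Z\subseteq\Mod_\tau$ is
\[ Z^\triangle=\{\mc{A} : \{g\in S_\infty : g\mc{A}\in Z\}\text{ is non-meager}\}. \]
This operation commutes with countable unions and fixes invariant sets. Vaught \cite{Vaught} showed that if $Z$ is $\bfSigma^0_n$, then $Z^\triangle$ is the set of models of a $\Sigma_n$ sentence of $\mc{L}_{\omega_1,\omega}$. In particular, an invariant open set is a union of sets $\Mod(\sigma)$ with $\sigma$ finitary and existential. By compactness and the L\"owenheim--Skolem theorem, it follows that if $\Mod(T)$ is covered by invariant open sets, then it is covered by finitely many of them.

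\section{Definitions by Cases}

We begin with the obstruction which dictates the form of Theorem \ref{thm:main}. Infinitary logic can sometimes make two cases mutually exclusive when finitary logic cannot.

\begin{theorem}\label{thm:counterexample}
There are a finitary theory $T$ and a finitary sentence $\varphi$ such that, in the models of $T$, $\varphi$ is equivalent to a sentence
\begin{equation}\label{eq:boolean}
(\psi_0\wedge\neg\psi_1\wedge\alpha_0)\vee(\psi_1\wedge\neg\psi_0\wedge\neg\alpha_1)
\end{equation}
of $\mc{L}_{\omega_1,\omega}$ with $\psi_0,\psi_1\in\exists_1$ and $\alpha_0,\alpha_1\in\exists_2$, but to no finitary sentence of this form.
\end{theorem}

\begin{proof}
Order the integers by $0\prec1\prec2\prec\cdots\prec-2\prec-1$. The signature has a binary relation $R$ and unary relations $P_j$ for $j\in\mathbb{Z}$. The axioms of $T$ are $\forall x\forall y\,(P_j(x)\to P_{j'}(y))$ for $j\prec j'$. Let $\alpha=\exists x\forall y\,R(x,y)$, which is not equivalent to a finitary $\forall_2$ sentence since it is not preserved by unions of chains. Put
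\[ \alpha_0=\exists x\,\neg P_0(x)\vee\alpha,\qquad \alpha_1=\forall x\,\neg P_{-1}(x)\wedge\alpha,\qquad \varphi=\alpha_0\wedge\neg\alpha_1, \]
\[ \psi_0=\bigvee_{j\geq0}\exists x\,P_j(x),\qquad \psi_1=\bigwedge_{j\geq0}\exists x\,\neg P_j(x). \]
In a model of $T$, exactly one of $\psi_0,\psi_1$ holds. The first implies $\neg\alpha_1$ and the second implies $\alpha_0$. So $\varphi$ is equivalent to \eqref{eq:boolean}.

Suppose that finitary sentences $\theta_0,\theta_1,\beta_0,\beta_1$ could take the places of $\psi_0,\psi_1,\alpha_0,\alpha_1$. Each model of $T+\varphi$ satisfies exactly one $\theta_i$; call $i$ its \emph{colour}. As the $\theta_i$ are existential, two models of $T+\varphi$ have the same colour if one embeds in the other.

Let $\mathbb{K}_j$ be the class of structures in which every element satisfies exactly those $P_{j'}$ with $j\preceq j'$. Let $\mathbb{K}_\infty$ be the class in which all $P_j$ are empty, and regard $\infty$ as the successor of $-1$. Then $\varphi$ is equivalent to $\alpha$ on $\mathbb{K}_0$, is equivalent to $\neg\alpha$ on $\mathbb{K}_\infty$, and is true on the other classes. The disjoint union of members of two consecutive classes is a model of $T+\varphi$. Hence the models of $\varphi$ in $\mathbb{K}_0,\mathbb{K}_1,\dots$ all have one colour, as do those in $\dots,\mathbb{K}_{-2},\mathbb{K}_{-1},\mathbb{K}_\infty$. These two colours agree: for large $m$, the finitely many $P_j$ in $\theta_0,\theta_1$ do not distinguish $\mathbb{K}_m$ from $\mathbb{K}_{-m}$.

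If the common colour is $0$, then on $\mathbb{K}_\infty$ the sentence $\neg\alpha$ is equivalent to the $\exists_2$ sentence $\theta_0\wedge\neg\theta_1\wedge\beta_0$. If it is $1$, then on $\mathbb{K}_0$ the sentence $\alpha$ is equivalent to the $\forall_2$ sentence $\theta_1\wedge\neg\theta_0\wedge\neg\beta_1$. Replacing the $P_j$ by truth values, we get a contradiction in either case.
\end{proof}

This sentence does have a finitary definition by overlapping cases. It is equivalent to $\alpha_0$ where $\exists x\,P_{-1}(x)$ holds, and to $\neg\alpha_1$ where $\exists x\,\neg P_0(x)$ holds. Shapes allow for such overlaps.

\subsection{Shapes}\label{sec:shapes}

A \emph{base} on a set or class $X$ is a sequence $\mc{B}=(\mc{B}_n)_{n\geq1}$ of families of subsets of $X$. We require that each $\mc{B}_n$ contains $\emptyset$ and $X$, is closed under finite unions and intersections, and that $\mc{B}_{n+1}$ contains the members of $\mc{B}_n$ and their complements. For $A,Y\subseteq X$, we define recursively when $A$ \emph{has shape $F$ on $Y$ at level $n$} over $\mc{B}$.
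\begin{enumerate}
\item $A$ has shape $0$ on $Y$ if $A\cap Y=\emptyset$, and shape $1$ on $Y$ if $Y\subseteq A$.
\item $A$ has shape $[s;(t_i)_{i\in I}]$ on $Y$ at level $n$ if there are $U_i\in\mc{B}_n$ such that $A$ has shape $t_i$ on $Y\cap U_i$ at level $n$ for each $i$, and shape $s$ on $Y\setminus\bigcup_iU_i$ at level $n+1$.
\item For a forest, $A$ has shape $(t_i)_{i\in I}$ on $Y$ at level $n$ if there are $U_i\in\mc{B}_n$ covering $Y$ such that $A$ has shape $t_i$ on $Y\cap U_i$ at level $n$ for each $i$.
\end{enumerate}
We call the $U_i$ \emph{witnesses}. By default, $n=1$ and $Y=X$. Having a shape on $Y$ depends only on $A\cap Y$, passes to subsets of $Y$, and is preserved by preimages under maps which respect the bases. Every set has every shape on $\emptyset$, so branches with $U_i=\emptyset$ can be ignored. We say that $A$ has shape $F$ \emph{finitely} if, at each use of (2) or (3), all but finitely many $U_i$ are empty. By induction, only finitely many sets are then used altogether.

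In Theorem \ref{thm:main}, $X$ is the class of pairs $(\mc{A},\ol{a})$ with $\mc{A}\models T$. The hypothesis says that the class defined by $\varphi(\ol{x})$ has shape $F$ over the base of classes defined by infinitary $\exists_n$ formulas in $\ol{x}$. The conclusion says that it has shape $F$ finitely over the base of classes defined by finitary $\exists_n$ formulas.

We write $t\sqcup u$ for a family with two members, $\bar t$ for the result of exchanging $0$ and $1$ in $t$, and $\langle s\rangle$ for $[s;\emptyset]$. Note that shape $\langle s\rangle$ at level $n$ is the same as shape $s$ at level $n+1$.

\begin{lemma}\label{lem:gluing}
Let $t$ be a tree and $V_j\in\mc{B}_n$ for $j\in J$. Assume that $J$ is finite, or that $J$ is countable and each $\mc{B}_m$ is closed under countable unions. If $A$ has shape $t$ at level $n$ on each $Y\cap V_j$, then it has shape $t$ at level $n$ on $Y\cap\bigcup_jV_j$. For finite $J$, the same is true of having shape $t$ finitely.
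\end{lemma}

\begin{proof}
We use induction on $t$, the cases $0$ and $1$ being clear. Let $t=[s;(t_i)]$, and take witnesses $U_i^j\subseteq V_j$ on $Y\cap V_j$. Put $U_i=\bigcup_jU^j_i$. By induction, $A$ has shape $t_i$ on $Y\cap U_i$. Let $Y'=Y\setminus\bigcup_iU_i$. Then $A$ has shape $s$ at level $n+1$ on each $Y'\cap V_j$, and $V_j\in\mc{B}_{n+1}$. By induction it has shape $s$ at level $n+1$ on $Y'\cap\bigcup_jV_j$. So the $U_i$ are witnesses. If $J$ is finite and almost all $U_i^j$ are empty, then almost all $U_i$ are empty.
\end{proof}

\subsection{Shapes on the Stone Space}

Let $S$ be the Stone space of completions of a finitary theory $T$, and let $[\theta]$ be the clopen set given by a sentence $\theta$. Write $p\leq_nq$ if every $\exists_n$ sentence in $p$ is in $q$. There are two natural bases on $S$. Let $\mc{C}_n$ consist of the sets $[\theta]$ for finitary $\exists_n$ sentences $\theta$, and let $\mc{U}_n$ consist of all sets which are closed upwards under $\leq_n$. For clopen sets, the two bases give the same shapes.

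\begin{lemma}\label{lem:compactness}
If a clopen set $A\subseteq S$ has shape $F$ over $\mc{U}$, then it has shape $F$ finitely over $\mc{C}$.
\end{lemma}

\begin{proof}
We prove the following by induction on a tree $t$.
\begin{quote}
If $Y$ is closed and $A$ has shape $t$ on $Y$ at level $n$ over $\mc{U}$, then there is a clopen $N\supseteq Y$ on which $A$ has shape $t$ finitely at level $n$ over $\mc{C}$.
\end{quote}
For $t=1$ take $N=A$, and for $t=0$ take $N=S\setminus A$. Let $t=[s;(t_i)]$, with witnesses $U_i\in\mc{U}_n$. Call $V\in\mc{C}_n$ \emph{good} if, for some $i$, $A$ has shape $t_i$ finitely at level $n$ over $\mc{C}$ on a clopen set containing $Y\cap V$.

We claim that each $p\in U_i$ lies in a good set. Indeed, the closed set
\[ p^\uparrow=\{q:p\leq_nq\}=\bigcap\{V\in\mc{C}_n:p\in V\} \]
is contained in $U_i$. The induction hypothesis, applied to $t_i$ and $Y\cap p^\uparrow$, gives a clopen set $N'\supseteq Y\cap p^\uparrow$. By compactness, $Y\cap V\subseteq N'$ for some $V\in\mc{C}_n$ containing $p$. This $V$ is good.

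Let $W$ be the union of the good sets. Then $Y\setminus W$ is a closed subset of $Y\setminus\bigcup_iU_i$. By induction there is a clopen $N_*\supseteq Y\setminus W$ on which $A$ has shape $s$ finitely at level $n+1$ over $\mc{C}$. Finitely many good sets $V_1,\dots,V_m$ cover the compact set $Y\setminus N_*$. Let $i_j$ and $N_j\supseteq Y\cap V_j$ show that $V_j$ is good, and put
\[ N=\Big(N_*\cup\bigcup_jV_j\Big)\cap\bigcap_j\big(N_j\cup(S\setminus V_j)\big). \]
This is a clopen set containing $Y$, with $N\cap V_j\subseteq N_j$ and $N\setminus\bigcup_jV_j\subseteq N_*$. By Lemma \ref{lem:gluing}, the sets $U_i'=\bigcup\{V_j:i_j=i\}$ witness that $A$ has shape $t$ finitely on $N$.

Taking $Y=S$ proves the lemma for trees. If $F=(t_i)$ is a forest, the claim shows that the good sets cover $S$. Take a finite subcover and define the $U'_i$ in the same way.
\end{proof}

\subsection{Shapes of Borel Sets}

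On a zero-dimensional Polish space we use the base $(\bfSigma^0_n)_{n\geq 1}$. Let $\Gamma_n(F)$ be the class of sets which have shape $F$ at level $n$ on the whole space, and let $\Gamma(F)=\Gamma_1(F)$. Write $F\leq G$ if $\Gamma(F)\subseteq\Gamma(G)$, and $F\equiv G$ if the classes are equal.

\begin{lemma}\label{lem:extension}
If $t$ is a tree and $A$ has shape $t$ on $Y$ at level $n$, then $A$ agrees on $Y$ with a set in $\Gamma_n(t)$.
\end{lemma}

\begin{proof}
This is clear for $0$ and $1$. For $t=[s;(t_i)]$, use reduction to make the witnesses $U_i$ disjoint. By induction, $A$ agrees on $Y\cap U_i$ with some $A_i\in\Gamma_n(t_i)$, and on the rest of $Y$ with some $A_*\in\Gamma_{n+1}(s)$. Take the set which agrees with $A_i$ on each $U_i$ and with $A_*$ elsewhere.
\end{proof}

We rely on the following description of the Wadge hierarchy. It is the case $\mc{Q}=2$, $\xi=\omega$ of the main theorem of \cite{KM}, together with the description of the ordering and the complete sets given there. In that paper, $[s;F]$ is written $\langle s\rangle^{\to}F$. The formulation by families of $\bfSigma^0_n$ sets is due to Selivanov \cite{Sel22}.\footnote{In \cite{KM}, the class of $\langle s\rangle$ consists of the preimages of sets in the class of $s$ under $\bfSigma^0_2$-measurable maps. This agrees with our definition by Lemma \ref{lem:extension}. Indeed, countably many sets in the classes $\bfSigma^0_{n+1}$ are preimages of sets in the corresponding classes $\bfSigma^0_n$ under a single $\bfSigma^0_2$-measurable injection, which records membership in the closed sets used to build them.}

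\begin{theorem}[Kihara and Montalb\'an \cite{KM}]\label{thm:KM}
The classes $\Gamma(F)$ are exactly the Wadge classes of $\bfDelta^0_\omega$ sets. The non-self-dual ones are exactly the classes $\Gamma(t)$ for trees $t$. For trees $s$ and $t$, if $s\leq t$ then $\langle s\rangle\leq\langle t\rangle$.
\end{theorem}

So each tree $t$ has a rank, namely that of the pair $\{\Gamma(t),\Gamma(\bar t)\}$. Every tree $s$ satisfies $0\leq s$ or $1\leq s$, as one sees using constant maps.

\begin{lemma}\label{lem:comparison}
Let $t$ and $u$ be trees.
\begin{enumerate}
\item If $u\leq t$ and $A$ has shape $u$ on $Y$ at level $n$, then $A$ has shape $t$ on $Y$ at level $n$.
\item If $t=[s;(t_i)]$, then $t_i\leq t$ for each $i$.
\item If $t=[s;(t_i)]$, $s'\leq s$, and $u_j\leq t$ for each $j$, then $[s';(u_j)]\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last clause of Theorem \ref{thm:KM} gives $\Gamma_n(u)\subseteq\Gamma_n(t)$, so (1) follows from Lemma \ref{lem:extension}. For (2), let the $i$th witness be the whole space and the others be empty. For (3), let $A$ have shape $[s';(u_j)]$, and let $V$ be the union of the witnesses. By (1) and Lemma \ref{lem:gluing}, $A$ has shape $t$ on $V$, say with witnesses $U_i\subseteq V$. Now $A$ has shape $s$ at level $2$ both on $V\setminus\bigcup_iU_i$ and, by (1), on the complement of $V$. By Lemma \ref{lem:gluing}, it has shape $s$ at level $2$ on the complement of $\bigcup_iU_i$.
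\end{proof}

By Lemmas \ref{lem:gluing} and \ref{lem:comparison}, a forest which contains a tree of greatest rank is equivalent to one of its trees, or to $u\sqcup\bar u$ for one of its trees $u$. In the second case its class is the join of a pair. The ranks of the trees in any other forest are cofinal in some limit ordinal $\lambda$ of cofinality $\omega$. We call this a \emph{$\lambda$-forest}, and we regard the empty family as a $0$-forest. For a $\lambda$-forest $L$ and $\epsilon\in\{0,1\}$, define the \emph{chains}
\[ c^\epsilon_0(L)=[\epsilon;L],\qquad c^\epsilon_{k+1}(L)=[\epsilon;c^{1-\epsilon}_k(L)]. \]
The next lemma expresses, in terms of shapes, Wadge's description of the successors of a self-dual degree.

\begin{lemma}\label{lem:successor}
If $u$ has rank $\beta$, then $[0;u\sqcup\bar u]$ and $[1;u\sqcup\bar u]$ give the pair of rank $\beta+1$. If $L$ is a $\lambda$-forest, then $c^0_k(L)$ and $c^1_k(L)$ give the pair of rank $\lambda+k$.
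\end{lemma}

\begin{proof}
Let $F$ be a countable family of trees of rank less than $\gamma$, such that every tree of rank less than $\gamma$ lies below a member of $F$. Then $[\epsilon;F]$ lies above both members of each pair of rank less than $\gamma$, so it has rank at least $\gamma$. Let $t=[s;G]$ be a tree of rank $\gamma$ (note that $\epsilon\equiv\langle\epsilon\rangle$), and choose $\epsilon\leq s$. Lemma \ref{lem:comparison}(3) gives $[\epsilon;F]\leq t$, and so $[\epsilon;F]\equiv t$. The same applies to $\bar t$. Hence $[0;F]$ and $[1;F]$ give the pair of rank $\gamma$.

This proves the first statement and the case $k=0$ of the second. For the inductive step, write $c_k^\epsilon$ for $c_k^\epsilon(L)$. The immediate subtrees of $c_k^\epsilon$ have rank less than $\lambda+k$, so they lie below $c_k^{1-\epsilon}$. By Lemma \ref{lem:comparison}, $c_k^\epsilon\leq c_{k+1}^\epsilon$, and therefore $c_{k+1}^\epsilon\equiv[\epsilon;c_k^0\sqcup c_k^1]$. Now apply the first statement.
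\end{proof}

In particular, a tree $t$ of finite rank $k$ is equivalent to $c^0_k(\emptyset)$ or $c^1_k(\emptyset)$. Then $\Gamma_n(t)$ is the difference class $D_k(\bfSigma^0_n)$ or its dual. Trees of infinite rank have a closure property which will let us add auxiliary axioms to a theory without raising its complexity.

\begin{lemma}\label{lem:absorb}
If $t$ has infinite rank, $A\in\Gamma_n(t)$, and $P\in\bfPi^0_n$, then $A\cap P\in\Gamma_n(t)$.
\end{lemma}

\begin{proof}
We use induction on $t=[s;(t_i)]$. Take witnesses $U_i$ for $A$, and sets $A_i\in\Gamma_n(t_i)$ agreeing with $A$ on $U_i$. If $t_i$ has infinite rank, then $A_i\cap P\in\Gamma_n(t_i)$ by induction. Otherwise $A_i\cap P$ is a finite Boolean combination of $\bfSigma^0_n$ sets, so it lies in $\Gamma_n(c)$ for a tree $c$ of finite rank. In both cases, $A\cap P$ has shape $t$ on $U_i$ at level $n$. Since $0\leq t$, it also has shape $t$ on the $\bfSigma^0_n$ complement of $P$. Outside all of these sets it agrees with $A$, and so has shape $s$ at level $n+1$. Thus $A\cap P$ has shape $[s;(t,t,\dots)]$ at level $n$, and Lemma \ref{lem:comparison} applies.
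\end{proof}

Finally, the witnesses for an invariant set can be chosen to be invariant.

\begin{lemma}\label{lem:invariant}
Let $A,K\subseteq\Mod_\tau$ be invariant. If $A$ has shape $F$ on $K$, then it has shape $F$ on $K$ over the base of sets defined by $\Sigma_n$ sentences of $\mc{L}_{\omega_1,\omega}$.
\end{lemma}

\begin{proof}
We show by induction on a tree $t$ that if $Z$ is $\bfSigma^0_n$ and $A$ has shape $t$ on $K\cap Z$ at level $n$, then $A$ has shape $t$ on $K\cap Z^\triangle$ at level $n$ over the invariant base. For $0$ and $1$ this holds because each member of $K\cap Z^\triangle$ has an isomorphic copy in $K\cap Z$.

Let $t=[s;(t_i)]$, with witnesses $U_i$. Put $Z_i=Z\cap U_i$, which is $\bfSigma^0_n$, and $Z_*=Z\setminus\bigcup_iU_i$, which is $\bfSigma^0_{n+1}$. Then $Z^\triangle=Z_*^\triangle\cup\bigcup_iZ_i^\triangle$. Applying the induction hypothesis to $t_i$ and $Z_i$, and to $s$ and $Z_*$, we see that the sets $Z_i^\triangle$ are witnesses.

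For a tree $F$, take $Z=\Mod_\tau$. For a forest with witnesses $U_i$, the sets $U_i^\triangle$ cover $K$, and we take $Z=U_i$ for each $i$.
\end{proof}

\section{Applications of Shapes}

We now prove the three theorems from the introduction.

\subsection{The Main Theorem}

\maintheorem*

To apply Lemma \ref{lem:compactness}, we need each infinitary $\exists_n$ sentence to give a set in $\mc{U}_n$. This can be done with the forcing relation of \cite{HTK}. For our purposes it is quicker to use saturated models.

\begin{lemma}\label{lem:saturated}
Let $\mc{A}$ and $\mc{B}$ be $\omega$-saturated. If every finitary $\exists_n$ formula true of $\ol{a}$ in $\mc{A}$ is true of $\ol{b}$ in $\mc{B}$, then the same holds for every $\exists_n$ formula $\psi$ of $\mc{L}_{\infty,\omega}$.
\end{lemma}

\begin{proof}
We use induction on $n$, and for fixed $n$ on $\psi$. If $n=0$, the tuples satisfy the same atomic formulas. Let $n\geq1$. Conjunctions and disjunctions are immediate. Every finitary $\exists_{n-1}$ formula true of $\ol{b}$ is true of $\ol{a}$, so the case where $\psi$ is $\forall_{n-1}$ follows by applying the induction hypothesis to $\neg\psi$. Suppose that $\psi=\exists y\,\eta$ and $\mc{A}\models\eta(\ol{a},c)$. The finitary $\exists_n$ type of $\ol{a}c$ is finitely satisfiable over $\ol{b}$ in $\mc{B}$, so it is realized by some $\ol{b}d$. By induction, $\mc{B}\models\eta(\ol{b},d)$.
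\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing the free variables by constants, we may work with sentences. For each completion $p$ of $T$, choose an $\omega$-saturated (possibly finite) model $\mc{A}_p$. If $\psi$ is an infinitary $\exists_n$ sentence, then $\{p:\mc{A}_p\models\psi\}\in\mc{U}_n$ by Lemma \ref{lem:saturated}. Taking preimages under $p\mapsto\mc{A}_p$, we find that $[\varphi]$ has shape $F$ over $\mc{U}$. By Lemma \ref{lem:compactness}, it has shape $F$ finitely over $\mc{C}$. Taking preimages under $\mc{A}\mapsto\Th(\mc{A})$ gives the required finitary definition.
\end{proof}

\subsection{Constructing Theories}

Say that a theory $T$ in a countable relational signature \emph{realizes} $F$ \emph{at level $n$} if $\Mod(T)$ is $\Gamma_n(F)$-complete. As before, the default level is $1$. An inconsistent sentence realizes $0$, and a valid one realizes $1$.

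For an $n$-ary relation symbol $E$, let $\chi(x)$ be the $\forall_{n-1}$ formula
\[ \forall y_1\exists y_2\cdots E(x,y_1,\dots,y_{n-1}). \]
Every $\bfPi^0_{n-1}$ set is obtained from clopen sets by $n-1$ alternating countable intersections and unions. So, given $\bfPi^0_{n-1}$ sets $W_a\subseteq\omega^\omega$ for $a\in\omega$, there is a continuous map $z\mapsto E_z$ with
\begin{equation}\label{eq:coding}
(\omega,E_z)\models\chi(a)\iff z\in W_a.
\end{equation}
In particular, $\exists x\,\chi(x)$ defines a $\bfSigma^0_n$-complete set.

\begin{lemma}\label{lem:realize}
Let $t=[s;(t_i)_{i\in I}]$. Suppose that $T_*$ realizes $s$ at level $n+1$, and that $T_i$ realizes $t_i$ at level $n$ for each $i$. Assume that $I$ is finite, or $n\geq2$, or $1\leq s$. Then some theory realizes $t$ at level $n$. If $I$ and the given theories are finite, this theory can be taken to be finite.
\end{lemma}

\begin{proof}
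If $t$ has finite rank $k$, then $\Gamma_n(t)$ is $D_k(\bfSigma^0_n)$ or its dual. It is realized by the corresponding Boolean combination of $k$ copies of $\exists x\,\chi(x)$ in disjoint signatures. So assume that $t$ has infinite rank.

Make the signatures of the given theories disjoint, and add $E$ and unary symbols $P_i$ for $i\in I$. Let $\sigma=\exists x\,\chi(x)$ and $\sigma_i=\exists x\,(\chi(x)\wedge P_i(x))$. The theory $T$ has the following axioms.
\begin{enumerate}[label=(\alph*)]
\item At most one element satisfies $\chi$, and no element satisfies two of the $P_i$. If $I$ is finite, every element satisfying $\chi$ satisfies some $P_i$.
\item $\neg\sigma\to\theta$, for $\theta\in T_*$.
\item $\sigma_i\to\theta$, for $i\in I$ and $\theta\in T_i$.
\end{enumerate}

First we show that $\Mod(T)\in\Gamma_n(t)$. The axioms (a) are $\forall_n$, so they define a $\bfPi^0_n$ set $P$. Let $W$ be the set of structures having an element which satisfies $\chi$ but no $P_i$. Within $P$, the set $\Mod(T)$ agrees with $\Mod(T_*)$ where $\sigma$ fails, agrees with $\Mod(T_i)$ where $\sigma_i$ holds, and contains all structures in $W$. There are three cases.
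\begin{itemize}
\item If $I$ is finite, then $W\cap P=\emptyset$. The $\sigma_i$ witness that $\Mod(T)$ has shape $t$ on $P$ at level $n$.
\item If $n\geq2$, then $W$ is $\bfSigma^0_n$. Using $W$ as one more witness, $\Mod(T)$ has shape $[s;(1,(t_i))]$ on $P$ at level $n$. This tree lies below $t$ by Lemma \ref{lem:comparison}, since $1\leq t$.
\item If $1\leq s$, we test first $\sigma$ and then the $\sigma_i$, so that $\Mod(T)$ has shape $[s;[1;(t_i)]]$ on $P$ at level $n$. This tree lies below $t$ by two applications of Lemma \ref{lem:comparison}(3).
\end{itemize}
In each case Lemma \ref{lem:extension} gives $A\in\Gamma_n(t)$ with $\Mod(T)=A\cap P$. By Lemma \ref{lem:absorb}, $\Mod(T)\in\Gamma_n(t)$.

Now let $B\subseteq\omega^\omega$ be in $\Gamma_n(t)$, with pairwise disjoint witnesses $U_i$. By Lemma \ref{lem:extension}, $B$ agrees with some $B_i\in\Gamma_n(t_i)$ on $U_i$, and with some $B_*\in\Gamma_{n+1}(s)$ outside $\bigcup_iU_i$. Choose pairwise disjoint $\bfPi^0_{n-1}$ sets $W_a$ for $a\in\omega$, and pairwise disjoint sets $P_i\subseteq\omega$, such that $U_i=\bigcup_{a\in P_i}W_a$ and $W_a=\emptyset$ for $a\notin\bigcup_iP_i$.

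Given $z\in\omega^\omega$, define a structure $\mc{A}_z$ on $\omega$ as follows. Use these sets $P_i$, and interpret $E$ as in \eqref{eq:coding}. Interpret the signatures of $T_*$ and of the $T_i$ using continuous reductions of $B_*$ to $\Mod(T_*)$ and of $B_i$ to $\Mod(T_i)$. The map $z\mapsto\mc{A}_z$ is continuous, and $\mc{A}_z$ satisfies (a). Moreover, $\mc{A}_z\models\sigma_i$ if and only if $z\in U_i$, and $\mc{A}_z\models\sigma$ if and only if $z\in\bigcup_iU_i$. Therefore $\mc{A}_z\models T$ if and only if $z\in B$.
\end{proof}

By induction on trees, we obtain the following.

\begin{corollary}\label{cor:realize}
Every finite tree is realized by a sentence at every level. Every tree is realized by a theory at every level $n\geq2$.
\end{corollary}

\begin{lemma}\label{lem:join}
If the trees $t_0$ and $t_1$ are realized by theories (resp.\ sentences), then so is $t_0\sqcup t_1$.
\end{lemma}

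\begin{proof}
Take realizations $T_0$ and $T_1$ in disjoint signatures, and a new $0$-ary symbol $Q$. Use the axioms $\neg Q\to\theta$ for $\theta\in T_0$ and $Q\to\theta$ for $\theta\in T_1$. The set of models has shape $t_0\sqcup t_1$. Conversely, the two witnesses for a set of this shape can be reduced to a clopen partition, which we use to interpret $Q$. The remaining symbols are interpreted as in Lemma \ref{lem:realize}.
\end{proof}

\subsection{The Wadge Degrees of Sentences}

\sentencetheorem*

\begin{proof}
For (1), one direction holds because finitary $\exists_n$ sentences define $\bfSigma^0_n$ sets. Suppose conversely that $\Mod(\varphi)$ has shape $F$ on $\Mod(T)$. Lemma \ref{lem:invariant} gives a definition of shape $F$ by countably many sentences of $\mc{L}_{\omega_1,\omega}$ which is correct in the countably infinite models of $T$. Its correctness in a given structure is expressed by a sentence of $\mc{L}_{\omega_1,\omega}$. So, by the L\"owenheim--Skolem theorem, it is correct in all infinite models of $T$. Apply Theorem \ref{thm:main} to the theory of these models.

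For (2), Theorem \ref{thm:KM} shows that the Wadge class of $\Mod(\varphi)$ is $\Gamma(G)$ for some shape $G$. By (1), $\varphi$ has a finitary definition of shape $G$ with only finitely many non-empty witnesses. Deleting the unused branches of $G$ leaves a finite shape $F$ with $\Mod(\varphi)\in\Gamma(F)\subseteq\Gamma(G)$. Since $\Mod(\varphi)$ is $\Gamma(G)$-complete, $\Gamma(F)=\Gamma(G)$. Conversely, a finite shape is equivalent to a finite tree or to a forest of two finite trees. It is realized by a sentence by Corollary \ref{cor:realize} and Lemma \ref{lem:join}.
\end{proof}

\begin{remark}
Part (1) also contains the characterization of $\bfPi^0_n$ theories from \cite{AGLRZ}. Suppose that $\Mod(\Phi)$ is $\bfPi^0_n$ and $\varphi\in\Phi$. Let $T=\{\theta\vee\neg\varphi:\theta\in\Phi\}$, so that $\Mod(\varphi)$ agrees with $\Mod(\Phi)$ on $\Mod(T)$. We obtain a finitary $\forall_n$ sentence which, in infinite structures, follows from $\Phi$ and implies $\varphi$.
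\end{remark}

\subsection{The Wadge Degrees of Theories}

\theorytheorem*

Let $\lambda$ be a limit ordinal of cofinality $\omega$, and let $L=(u_m)_{m\in\omega}$ be a $\lambda$-forest. With $\epsilon_k=k\bmod 2$, define
\[ b_0=[0;L],\qquad b_{k+1}=[\epsilon_{k+1};b_k],\qquad g_{-1}=L,\qquad g_k=[\epsilon_{k+1};g_{k-1}]\quad(k\geq0). \]
For $k\geq0$, the trees $b_k$ and $g_k$ are the two chains of rank $\lambda+k$ from Lemma \ref{lem:successor}. The label immediately above $L$ is $0$ in $b_k$ and $1$ in $g_k$. We will see that $g_k$ is realized, while compactness rules out $b_k$.

\begin{lemma}\label{lem:obstruction}
Let $A=\Mod(T)$ for a finitary theory $T$, and let $Y$ be an invariant open set. If $A$ has shape $b_k$ on $Y$, then it has shape $g_{k-1}$ on $Y$.
\end{lemma}

\begin{proof}
We use induction on $k$, choosing invariant witnesses by Lemma \ref{lem:invariant}. Let $k=0$. There are invariant open sets $U_m$ such that $A$ has shape $u_m$ on $Y\cap U_m$, and $A\cap Y\subseteq\bigcup_mU_m$. Write $Y$ as a countable union of sets $\Mod(\sigma)$, with $\sigma$ finitary and existential. For each such $\sigma$, compactness gives an $r$ with
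\[ \Mod(T+\sigma)\subseteq U_0\cup\dots\cup U_r. \]
So $A$ has shape $[0;(u_m)_{m\leq r}]$ on $\Mod(\sigma)$. This tree has rank less than $\lambda$ by Lemmas \ref{lem:comparison} and \ref{lem:successor}. Hence $A$ has shape $u_m$ on $\Mod(\sigma)$ for some $m$. Grouping the sets $\Mod(\sigma)$ according to $m$ and using Lemma \ref{lem:gluing}, we see that $A$ has shape $L=g_{-1}$ on $Y$.

Now let $A$ have shape $b_{k+1}=[\epsilon_{k+1};b_k]$ on $Y$, with invariant open witness $U$. By induction, $A$ has shape $g_{k-1}$ on $Y\cap U$. So it has shape $[\epsilon_{k+1};g_{k-1}]=g_k$ on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theories}]
The set $\Mod(T)$ is always $\bfPi^0_\omega$. By Wadge's lemma it is either $\bfPi^0_\omega$-complete or $\bfDelta^0_\omega$. The first case occurs, for instance for true arithmetic \cite{AGLRZ}. By Theorem \ref{thm:KM}, it remains to consider the classes of trees, of forests $u\sqcup\bar u$, and of $\lambda$-forests with $\lambda>0$.

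We first rule out the classes which are not on the list. Let $A=\Mod(T)$, and let $L$, $b_k$, $g_k$ be as above. Suppose that $A\in\Gamma(L)$. We may take the witnesses to be invariant, and then finitely many of them cover $\Mod_\tau$. By Lemmas \ref{lem:gluing} and \ref{lem:comparison}, $A\in\Gamma(u_m)$ for some $m$. So $A$ is not $\Gamma(L)$-complete.

Suppose next that $A\in\Gamma(b_k\sqcup g_k)$, again with invariant witnesses. On the first witness, $A$ has shape $g_{k-1}$ by Lemma \ref{lem:obstruction}, and hence shape $g_k$. By Lemma \ref{lem:gluing}, $A\in\Gamma(g_k)$. Since $b_k\not\leq g_k$, the set $A$ is complete for neither $\Gamma(b_k)$ nor $\Gamma(b_k\sqcup g_k)$.

Now we show, by induction on $\gamma=\lambda+k$, that $g_k$ is realized if $\lambda$ has cofinality $\omega$, and that otherwise both trees of rank $\gamma$ are realized. In particular, some tree of each rank is realized. The joins in (1) then follow from Lemma \ref{lem:join}. We apply Lemma \ref{lem:realize} with $n=1$; the theory $T_*$ always exists by Corollary \ref{cor:realize}. The case $\gamma=0$ is trivial, and three cases remain.

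Suppose that $\lambda$ has cofinality $\omega$. By induction, we can choose a $\lambda$-forest $L$ consisting of realized trees. Then $g_0=[1;L]$ is realized, by the case $1\leq s$ of Lemma \ref{lem:realize}. Each later $g_k$ has a single immediate subtree, and so it is realized by the case where $I$ is finite.

Suppose that $\lambda$ is zero or has uncountable cofinality, and that $k>0$. Both trees $u,\bar u$ of rank $\gamma-1$ are realized. Hence so are $[0;u\sqcup\bar u]$ and $[1;u\sqcup\bar u]$, and these give the pair of rank $\gamma$.

Finally, suppose that $\gamma$ is a limit of uncountable cofinality, and let $t=[s;(t_i)]$ have rank $\gamma$. If some $t_i$ is equivalent to $t$, replace $t$ by $t_i$. After finitely many such steps, we may assume that every $t_i$ has rank less than $\gamma$. These countably many ranks are bounded by some $\beta<\gamma$. Let $u$ be a realized tree of rank $\beta+1$. Then $t_i\leq u\leq t$ for each $i$, so $t\equiv[s;u]$ by Lemma \ref{lem:comparison}. The tree $[s;u]$ has a single immediate subtree, and so it is realized by Lemma \ref{lem:realize}.
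\end{proof}

\end{document}
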